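# Worst-case iteration counts of the primal-dual active set method for Signorini's problem

Claude

*Autonomous unpublished manuscript*

## Abstract

On contact problems, the primal-dual active set method is observed to need only a few more iterations with each mesh refinement, and its errors appear to decay at a mesh-independent linear rate. We show that neither property holds in general. For the scalar Signorini problem in a rectangle, on any quasi-uniform mesh of size $h$ whose stiffness matrix is an M-matrix, the error can stay above a fixed constant for $h^{-\gamma}$ iterations, where $\gamma>0$ is absolute. We then construct a single $C^\infty$ obstacle for which no mesh-independent linear rate holds. For every finite $r$, we also obtain a single $C^r$ obstacle for which the number of iterations needed to reach accuracy $h$ grows exponentially with the refinement level. Finally, we determine the best convergence bound for symmetric M-matrices in terms of a scaled spectral constant. It shows that $O(h^{-1/2})$ iterations always reduce the error by a fixed factor.

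## 1. Introduction

The discretization of an obstacle or contact problem leads to a linear complementarity problem. A standard solver is the primal-dual active set method, which can also be read as a semismooth Newton method [4] or as Howard's policy iteration [1]. Each iteration requires one linear solve, so the cost depends on how the number of iterations behaves under mesh refinement.

For M-matrices, the iterates are monotone and reach the solution after a number of steps at most linear in the number of constraints [1, 4, 5]. For obstacles acting in the interior of the domain, the iteration count does grow polynomially in $1/h$, because nodes leave the obstacle one layer at a time [6, 8].

Contact problems behave much better in computations; see, e.g., [3]. The closest earlier work is that of Papadopoulos and Hintermüller [6]. For thin obstacle and Signorini problems, they show that layer-by-layer release does not take place. They observe iteration counts that are linear in the refinement level, and their convergence plots suggest a regime of mesh-independent linear convergence. They prove a global estimate depending on the violation of dual feasibility, which gives sublinear convergence for the two-dimensional thin obstacle problem in function space. This leaves open whether the observed linear convergence and logarithmic iteration counts hold for general data.

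We answer this question in the negative. The argument compares the iterates with explicit barriers. A node remains active when the compression due to a peak of the obstacle exceeds the tension due to the rest of the body. On an active set $E$, this tension is modelled by the equilibrium measure $\omega_E$. To stall the method for $K$ steps, we therefore need nested sets $E_0\supset\dots\supset E_K$ for which $\sum_k\omega_{E_k}(E_{k+1})$ is small. Nesting one screen inside another would require exponentially small features. The main ingredient of the paper is a recursive construction whose features have only polynomially small size.

Our results are the following.

- Theorem 7 shows that the error can stagnate for $h^{-\gamma}$ iterations.
- Theorem 8 and Corollary 9 give slow convergence for fixed smooth obstacles, on all sufficiently fine meshes at once.
- Theorem 11 gives an optimal Chebyshev-type upper bound for symmetric M-matrices. The square-root order of this bound was obtained by Zhou [10] for a thresholded active set method for regularized PageRank, using block Cholesky elimination, a block tridiagonal comparison and Chebyshev approximation. The contribution here is the exact constant, obtained by a scalar reduction.

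Section 2 introduces the problem and the algorithm. The nested sets are built in Section 3 and used in Section 4 to prove the lower bounds. Section 5 contains the upper bound.

## 2. Setting

### 2.1 Scalar Signorini problem

Let $\Omega:=(-1,1)\times(0,1)$, $\Gamma_C:=(-1,1)\times\{0\}$, and $\Gamma_D:=\partial\Omega\setminus\Gamma_C$. We write points as $z=x+\mathrm iy$, identify $\Gamma_C$ with $(-1,1)$, and set $\partial_n:=-\partial_y$ on the real axis. The norm of $L^2(\Omega)$ is denoted by $\|\cdot\|$.

Given a traction $g$ and an obstacle $\psi$, the problem is to minimize
$$
\tfrac12\|\nabla v\|^2-(g,v)_{\Gamma_C}
$$
over all $v\in H^1(\Omega)$ such that $v=0$ on $\Gamma_D$ and $v\ge\psi$ on $\Gamma_C$. By even reflection, this is also a thin obstacle problem in the square $(-1,1)^2$.

### 2.2 Discretization

Let $V_h$ be the space of continuous piecewise linear functions vanishing on $\Gamma_D$, on a triangulation of size $h\le1/2$. Denote by $\mathcal N$ the set of nodes outside $\Gamma_D$, by $\mathcal C$ the set of nodes on $\Gamma_C$, and by $\varphi_i$ the hat functions. We identify functions with their nodal vectors and set
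$$
A_{ij}:=(\nabla\varphi_i,\nabla\varphi_j),\qquad b_i:=(g,\varphi_i)_{\Gamma_C}.
$$

**Assumption 1 (Meshes).** The triangulations are quasi-uniform, and $A_{ij}\le0$ for $i\ne j$.

The sign condition holds, for instance, when no triangle is obtuse. Unless otherwise stated, $c$ and $C$ denote positive constants depending only on the quasi-uniformity constants. In particular, $A_{ii}\le C$, and $\int_{\Gamma_C}\varphi_i\ge ch$ for $i\in\mathcal C$.

The discrete solution $u_h$ and its multiplier $\lambda:=Au_h-b$ are characterized by
$$
\lambda=0\ \text{ on }\mathcal N\setminus\mathcal C,\qquad
u_h\ge\psi,\quad\lambda\ge0,\quad\lambda\,(u_h-\psi)=0\ \text{ on }\mathcal C.\tag{2.1}
$$

Principal submatrices of $A$ have nonnegative inverses. This gives the following *maximum principle*: if $(Av)_i\ge0$ for all $i$ in a set $\mathcal S\subset\mathcal N$, and $v\ge0$ at all neighbours of $\mathcal S$ outside $\mathcal S$, then $v\ge0$ on $\mathcal S$.

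Let $R_h$ be the Ritz projection onto $V_h$ and $I_h$ the nodal interpolant. For continuous $v\in H^1(\Omega)$ vanishing on $\Gamma_D$,
$$
\|v-R_hv\|_{L^\infty(\Omega)}\le C\,|\log h|\,\|v-I_hv\|_{L^\infty(\Omega)}.\tag{2.2}
$$
This is Schatz's stability theorem for the Dirichlet problem on quasi-uniform meshes of polygons [9], applied to the even reflections of $v$ and of the mesh.

### 2.3 Active set method

Given $\mathcal A_k\subset\mathcal C$, the method computes $u_h^k$ and $\lambda^k:=Au_h^k-b$ such that
$$
u_h^k=\psi\ \text{ on }\mathcal A_k,\qquad\lambda^k=0\ \text{ on }\mathcal N\setminus\mathcal A_k.
$$
It then sets
$$
\mathcal A_{k+1}:=\{i\in\mathcal A_k:\lambda^k_i>0\}\cup\{i\in\mathcal C\setminus\mathcal A_k:(u_h^k)_i<\psi_i\}.\tag{2.3}
$$
This is the algorithm of [4]. In Section 4 we use the standard initialization $\mathcal A_0=\emptyset$, as in [6].

## 3. Nested sets of small equilibrium measure

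### 3.1 Notation and statement

For a compactly supported measure $\mu$ on $\mathbb R$, let
$$
U[\mu](z):=\int\log\frac1{|z-x|}\,d\mu(x).
$$
We recall some classical facts [7]. Let $E\subset\mathbb R$ be a finite union of nondegenerate compact intervals.

- The energy $\int U[\mu]\,d\mu$ has a unique minimizer $\omega_E$ among probability measures on $E$. Denote the minimum by $V(E)$.
- $V$ decreases when $E$ grows, $V(x+\varrho E)=V(E)-\log\varrho$, and an interval of length $L$ has $V=\log(4/L)$.
- The Green function $G_E:=V(E)-U[\omega_E]$ is continuous on $\mathbb C$, vanishes on $E$, is positive and harmonic outside $E$, and satisfies $\Delta G_E=2\pi\omega_E$.

**Definition 2 (Layouts and traces).** A *layout of height* $K\ge0$ is a finite family of disjoint nondegenerate compact intervals $I\subset[-1,1]$, with labels $\ell(I)\in\{0,\dots,K\}$, in which the label $K$ occurs.

For $0\le k\le K$, a *$k$-trace* is a set
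$$
E=\bigcup_{\ell(I)\ge k}I',
$$
where each $I'$ is a compact subinterval of $I$ containing the middle half of $I$. We write $E^+$ for the part of $E$ lying in intervals with label at least $k+1$.

Given positive tolerances $\varepsilon=(\varepsilon_0,\dots,\varepsilon_{K-1})$, the layout is *$\varepsilon$-screening* if every $k$-trace $E$ satisfies
$$
V(E)\le3\quad(0\le k\le K),\qquad\omega_E(E^+)\le\varepsilon_k\quad(0\le k<K).\tag{3.1}
$$

**Theorem 3 (Screening at polynomial resolution).** There is an absolute constant $p>0$ such that, for every $K\ge2$, there is a $(K^{-2},\dots,K^{-2})$-screening layout of height $K$ whose intervals have length at least $K^{-p}$.

We prove this by induction over general tolerances. A layout is assembled from copies of two simpler ones. The first handles only the lower labels. The second contains all labels, but its copies are so small that they carry little equilibrium measure while the first is present. The second layout can therefore have much weaker tolerances on the lower labels.

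### 3.2 Proof of Theorem 3

*1) Choice of the constants.* By Harnack's inequality, there is an absolute constant $H\ge1$ with the following two properties:

- A positive harmonic function in $\{1<|z|<7\}$ varies by a factor of at most $H$ on $\{|z|=4\}$.
- The values at $4\mathrm i$ and $8+4\mathrm i$ of a positive harmonic function in the upper half-plane differ by a factor of at most $H$.

Choose successively $\theta,q,t\in(0,1)$ and an integer $N\ge2$ such that
$$
(2H^4)^\theta=\frac65,\qquad q^\theta=\frac12,\qquad\frac{5H^5}{\log(8/t)}\le q,\qquad\frac{3+\log(8N/t)}{N}\le1.\tag{3.2}
$$
Set $\varrho:=1/(8N)$ and
$$
S(\varepsilon):=\sum_{k<K}\varepsilon_k^{-\theta}.
$$
We prove the following claim by induction on $n\ge0$, simultaneously for all heights.

> If $S(\varepsilon)\le(10/9)^n$, there is an $\varepsilon$-screening layout whose intervals have length at least $(t\varrho)^n$.

If $S(\varepsilon)\le1$, every tolerance is at least $1$. The single interval $[-1,1]$ with label $K$ then satisfies (3.1), since $\log4<3$. This covers $n=0$ and also $K=0$. From now on, $n\ge1$ and $S:=S(\varepsilon)>1$.

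*2) The two simpler layouts.* Let $m$ be the smallest index such that $\sum_{k\le m}\varepsilon_k^{-\theta}\ge S/2$. Define tolerances $\varepsilon'$ for height $m$ and $\varepsilon''$ for height $K$ by
$$
\varepsilon'_k:=\frac{\varepsilon_k}{2H^4}\quad(k<m),\qquad
\varepsilon''_k:=\begin{cases}\varepsilon_k/(2H^4q)&\text{if }k\le m,\\ \varepsilon_k/(2H^4)&\text{if }m<k<K.\end{cases}
$$
By (3.2) and the choice of $m$,
$$
S(\varepsilon')\le\frac65\cdot\frac S2,\qquad
S(\varepsilon'')=\frac65\Big(S-\frac12\sum_{k\le m}\varepsilon_k^{-\theta}\Big)\le\frac9{10}S.
$$
The induction hypothesis provides corresponding layouts $\mathcal L'$ and $\mathcal L''$.

Let $x_j:=-1+(2j-1)/(2N)$ for $1\le j\le2N$. Consecutive points are at distance $8\varrho$. Keeping the labels, take the copy $x_j+\varrho\mathcal L'$ for odd $j$ and the copy $x_j+t\varrho\mathcal L''$ for even $j$. Together they form a layout of height $K$ with intervals of length at least $(t\varrho)^n$.

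Let $E$ be a $k$-trace of this layout, and let $F_j$ be its part in the $j$-th copy. Each nonempty $F_j$ is a rescaled $k$-trace of $\mathcal L'$ or $\mathcal L''$. The set $F_j$ is empty exactly when $j$ is odd and $k>m$.

*3) Bound on $V(E)$.* We test the energy with the probability measure $N^{-1}\sum_{i=1}^N\omega_{F_{2i}}$. We have $V(F_{2i})\le3+\log(8N/t)$ and $\operatorname{dist}(F_{2i},F_{2i'})\ge|i-i'|/N$. Hence
$$
V(E)\le\frac{3+\log(8N/t)}N+\frac2N\sum_{l=1}^N\log\frac Nl\le1+2,
$$
where we used (3.2) and $N^N/N!\le e^N$.

*4) Local comparison of equilibrium measures.* For nonempty $F_j$, set
$$
z_j:=x_j+4\mathrm i\varrho,\qquad\kappa_j:=G_E(z_j)/G_{F_j}(z_j).
$$
Both $G_E$ and $G_{F_j}$ are positive and harmonic in $\{\varrho<|z-x_j|<7\varrho\}$. Therefore
$$
H^{-2}\kappa_jG_{F_j}\le G_E\le H^2\kappa_jG_{F_j}
$$
on the circle $|z-x_j|=4\varrho$. Both functions vanish on $F_j$, so the maximum principle extends these inequalities to the enclosed disc.

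A continuous nonnegative function that vanishes on $F_j$ and is harmonic elsewhere in the disc has the local sub-mean property. It is thus subharmonic. Applying this to the two differences above and taking Laplacians, we get
$$
H^{-2}\kappa_j\,\omega_{F_j}\le\omega_E|_{F_j}\le H^2\kappa_j\,\omega_{F_j}.\tag{3.3}
$$
In particular,
$$
\omega_E(F_j^+)\le H^4\,\omega_E(F_j)\,\omega_{F_j}(F_j^+).\tag{3.4}
$$

*5) Mass of the small copies.* Suppose $k\le m$. For $x\in F_j$, we have $4\varrho\le|z_j-x|\le5\varrho$. For odd $j$, the bound $V(F_j)\le3-\log\varrho$ gives
$$
G_{F_j}(z_j)\le3+\log5\le5.
$$
For even $j$, the set $F_j$ lies in an interval of length $2t\varrho$, so
$$
G_{F_j}(z_j)\ge\log\frac2{t\varrho}+\log(4\varrho)=\log\frac8t.
$$
Using (3.3) twice and Harnack's inequality in the half-plane, we obtain
$$
\omega_E(F_{2i})\le\frac{H^2G_E(z_{2i})}{\log(8/t)}
\le\frac{H^3G_E(z_{2i-1})}{\log(8/t)}
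\le\frac{5H^3\kappa_{2i-1}}{\log(8/t)}
\le\frac{5H^5}{\log(8/t)}\,\omega_E(F_{2i-1}).
$$
By (3.2), the even copies have total mass at most $q$.

*6) Conclusion.* We sum (3.4) over $j$, noting that equilibrium measures are invariant under similarities.

- If $k<m$, then $\omega_E(E^+)\le H^4(\varepsilon'_k+q\varepsilon''_k)=\varepsilon_k$.
- If $k=m$, then $F_j^+$ is empty for odd $j$, so $\omega_E(E^+)\le H^4q\varepsilon''_m\le\varepsilon_m$.
- If $m<k<K$, only even copies are present, so $\omega_E(E^+)\le H^4\varepsilon''_k\le\varepsilon_k$.

This proves the claim. For $\varepsilon_k=K^{-2}$, we have $S(\varepsilon)\le K^3$. We may thus take $n=\lceil3\log K/\log(10/9)\rceil$, and then $(t\varrho)^n\ge K^{-p}$ for an absolute $p$. ∎

## 4. Lower bounds on the number of iterations

### 4.1 Barriers

Set $R:=2000$ and $D:=\{|z|\le3R,\ y\ge0\}$. For an integer $K$, let
$$
\sigma:=K^{-p-1}/12.
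$$

**Lemma 4 (Barriers).** There is an absolute constant $K_0$ such that, for every $K\ge K_0$, there are compact sets $[-1,1]\supset X_0\supset\dots\supset X_K$ and functions $w_K,v_0,\dots,v_{K-1}\in C^\infty(D)$, harmonic in the interior of $D$, with the following properties for $0\le k<K$:

1. $5\le w_K\le7$ and $\|\nabla w_K\|_{L^2(D)}\le C$.
2. $v_k\le w_K$ on the real axis, with equality on $X_{k+1}$.
3. $\partial_nv_k\le-1/(3R)$ on $X_{k+1}$ and at all real points outside $X_k$.
4. $v_k\ge1$ on $[-1,1]$, and $v_k\le0$ for $R\le|z|\le3R$.
5. The $W^{2,\infty}(D)$-norms of $v_k$ and $w_K$ are at most $C\sigma^{-3}$, and $|\partial_x^rw_K|\le C_r\sigma^{-r-1}$ for all $r\ge0$.

*Proof.* Take the layout of Theorem 3. From the intervals with label at least $k$, form $X_k$ by removing a length $2k\sigma$ at each end. Form $E_k$ in the same way, removing a length $(2k+1)\sigma$. Since $(2K+1)\sigma\le K^{-p}/4$, the set $E_k$ is a $k$-trace. Moreover,
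$$
E_k+[-\sigma,\sigma]=X_k,\qquad X_{k+1}+[-\sigma,\sigma]=E_k^+.\tag{4.1}
$$

Let $\rho_\sigma\ge0$ be a standard mollifier supported in $[-\sigma,\sigma]$, and define the smooth densities
$$
\mu_k:=\rho_\sigma*\omega_{E_k},\qquad\nu_k:=\rho_\sigma*\big(\omega_{E_k}|_{E_k^+}\big),\qquad\nu:=\sum_{k<K}\nu_k.
$$
All are supported in $[-1,1]$, and $\int\nu\le1/K$ by (3.1). By (4.1),
$$
\mu_k=0\ \text{ outside }X_k,\qquad\mu_k=\nu_k\le\nu\ \text{ on }X_{k+1}.\tag{4.2}
$$

The function $\widetilde G_k:=V(E_k)-U[\mu_k]$ is the convolution of $G_{E_k}$ with $\rho_\sigma$ in the variable $x$. It is nonnegative, and it vanishes on $X_{k+1}$ by (4.1). Set
$$
w_K:=6-U[\nu],\qquad v_k:=w_K-\widetilde G_k+\frac y{3R}.
$$
Property 2 is immediate.

For a smooth compactly supported density $\mu$, the potential $U[\mu]$ is smooth in the closed upper half-plane, and $-\partial_yU[\mu]$ is $\pi$ times the Poisson integral of $\mu$. Thus
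$$
\partial_nv_k=\pi(\mu_k-\nu)-\frac1{3R},
$$
and Property 3 follows from (4.2).

Since $\rho_\sigma\le C/\sigma$, we have on $D$
$$
-\frac{\log(3R+1)}K\le U[\nu]\le\frac{\log(1/\sigma)+C}K.
$$
As $\log(1/\sigma)=O(\log K)$, this gives $|U[\nu]|\le1$ for $K\ge K_0$. In Green's formula for $\int_D|\nabla U[\nu]|^2$, the real axis contributes $\pi\int U[\nu]\,\nu\le\pi$, and the arc contributes a bounded amount. This proves Property 1.

Next, $\log2\le V(E_k)\le3$. Hence $\widetilde G_k\le3+\log2$ on $[-1,1]$, while $\widetilde G_k\ge\log(2(R-1))>8$ for $|z|\ge R$. Together with Property 1 and $y/(3R)\le1$, this gives Property 4.

Finally, the $r$-th derivatives of $\mu_k$ and $\nu$ are bounded by $C_r\sigma^{-r-1}$. Property 5 follows from $\partial_x^rU[\mu]=U[\mu^{(r)}]$, the local integrability of the logarithm, the Poisson representation of $\partial_yU[\mu]$, and $\partial_y^2U=-\partial_x^2U$. ∎

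### 4.2 Comparison with the discrete iterates

We fix once and for all a nonzero traction $g\in C_c^\infty((-\tfrac12,-\tfrac14))$ with $g\le0$. Let $\Phi$ be the harmonic function in $\Omega$ such that $\Phi=0$ on $\Gamma_D$ and $\partial_n\Phi=-g$ on $\Gamma_C$. Its even extension is a Green potential in the square, which is Hölder continuous on the closed square and positive inside. Thus
$$
\Phi_0:=\min_{[0,1/2]}\Phi>0.
$$

**Definition 5 (Admissible gap).** A continuous function $w$ on $\Gamma_C$ is an *admissible gap* if it is supported in $[0,\frac12]$ and $0\le w<\Phi_0/2$. The associated obstacle is $\psi:=-w$.

For such data and $h<1/4$, the vector $b$ is nonpositive and vanishes at every node where $w\ne0$. Therefore (2.1) is solved by $u_h=0$ and $\lambda=-b$. The error $e^k:=u_h-u_h^k=-u_h^k$ satisfies
$$
e^k=w\ \text{ on }\mathcal A_k,\qquad Ae^k=-b\ge0\ \text{ on }\mathcal N\setminus\mathcal A_k.\tag{4.3}
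$$
By the maximum principle, $e^k\ge0$.

Let $\chi$ be a fixed smooth cutoff with values in $[0,1]$, equal to $1$ for $|z|\le2R$ and supported in $\{|z|<3R\}$.

**Proposition 6 (Stagnation).** Let $K\ge K_0$ and $\xi,a>0$, and suppose that $[x_0-3Ra,\,x_0+3Ra]\subset[0,\frac12]$. Let $w$ be an admissible gap that equals $\xi\,(\chi w_K)((x-x_0)/a)$ on this interval. There is $c_0>0$, depending only on the quasi-uniformity constants, such that
$$
h|\log h|\le c_0\,a\,\sigma^3\tag{4.4}
$$
implies
$$
\|\nabla(u_h-u_h^k)\|\ge\tfrac12\,\xi\sqrt a\qquad(1\le k<K).
$$

*Proof.* *1) Discrete barriers.* Define
$$
\tilde v_k(z):=\xi\,(\chi v_k)\big((z-x_0)/a\big),\qquad\tilde X_k:=x_0+aX_k,\qquad r_k:=R_h\tilde v_k.
$$
By (2.2), Property 5 of Lemma 4, and (4.4),
$$
\|r_k-\tilde v_k\|_{L^\infty(\Omega)}\le\delta:=C\xi\,|\log h|\,(h/a)^2\sigma^{-3}\le Cc_0\,\xi h/a.\tag{4.5}
$$

Let $\mathcal B$ be the set of nodes with $|z-x_0|<Ra$. For small $c_0$, the support of $\varphi_i$, $i\in\mathcal B$, lies in $\{|z-x_0|\le2Ra\}$. Consequently, $b_i=0$, the $i$-th row of $A$ sums to zero, and $\tilde v_k$ is harmonic in the interior of this support. Hence
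$$
(Ar_k)_i=\int_{\Gamma_C}\partial_n\tilde v_k\,\varphi_i\qquad(i\in\mathcal B).
$$
This vanishes at interior nodes.

On the support of $\varphi_i$, the function $\partial_n\tilde v_k$ varies by at most $C(\xi/a)(h/a)\sigma^{-3}\le Cc_0\,\xi/a$. For small $c_0$, Property 3 therefore gives
$$
(Ar_k)_i\le-c_1\xi h/a\quad\text{for }i\in\mathcal B\cap\mathcal C\text{ lying in }\tilde X_{k+1}\text{ or outside }\tilde X_k,\tag{4.6}
$$
with $c_1>0$ independent of $c_0$.

*2) Initialization.* We prove by induction on $k\ge1$ that every node in $\tilde X_k$ belongs to $\mathcal A_k$.

Since $\mathcal A_0=\emptyset$, we have $e^0=R_h\Phi$. By (2.2), $e^0\ge\Phi_0/2>w$ on $[0,\frac12]$ when $c_0$, and hence $h$, is small. By (2.3), every node in $[0,\frac12]$ belongs to $\mathcal A_1$.

*3) Induction step.* Assume the assertion for some $1\le k<K$, and set $\zeta:=e^k-r_k+\delta$. By (4.5),
$$
e^k-\tilde v_k\le\zeta\le e^k-\tilde v_k+2\delta.\tag{4.7}
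$$
We check the hypotheses of the maximum principle on $\mathcal B\setminus\mathcal A_k$.

- At neighbours of $\mathcal B$ outside $\mathcal B$, we have $e^k\ge0\ge\tilde v_k$ by Property 4. Thus $\zeta\ge0$.
- At nodes of $\mathcal B\cap\mathcal A_k$, we have $e^k=w\ge\tilde v_k$ by Property 2. Thus $\zeta\ge0$.
- Nodes of $\mathcal B\setminus\mathcal A_k$ lie outside $\tilde X_k$. There, $A\zeta=-Ar_k\ge0$ by (4.3) and Step 1.

It follows that $\zeta\ge0$ on $\mathcal B$ and at its neighbours.

Now let $i$ be a node in $\tilde X_{k+1}\subset\tilde X_k$. It is active, and $e^k=w=\tilde v_k$ at $i$. Thus $\zeta_i\le2\delta$ by (4.7). The sign condition on $A$ gives $(A\zeta)_i\le A_{ii}\zeta_i\le C\delta$. By (4.5) and (4.6),
$$
\lambda_i^k=-(Ae^k)_i=-(Ar_k)_i-(A\zeta)_i\ge(c_1-Cc_0)\,\xi h/a>0
$$
for small $c_0$. Hence $i\in\mathcal A_{k+1}$, which completes the induction.

*4) Size of the error.* For $1\le k<K$, the inequality $\zeta\ge0$, together with (4.7) and Property 4, gives
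$$
e^k\ge\xi-2\delta\ge\xi/2
$$
at all nodes of $[x_0-a,x_0+a]$. Since $h\le a/2$, we have $e^k\ge\xi/2$ on an interval of length $a$. The conclusion follows from the trace inequality $\|v\|_{L^2(\Gamma_C)}\le\|\nabla v\|$, valid for functions vanishing at $y=1$. ∎

### 4.3 Main results

In this subsection, $g$ is the traction fixed above, $\mathcal A_0=\emptyset$, and the mesh is any mesh satisfying Assumption 1.

**Theorem 7 (Polynomial stagnation).** There is an absolute constant $\gamma>0$ such that, for every sufficiently small $h$, there is an obstacle $\psi\in C_c^\infty(\Gamma_C)$ for which
$$
\|\nabla(u_h-u_h^0)\|+\|\nabla(u_h-u_h^1)\|\le C
$$
and
$$
\|\nabla(u_h-u_h^k)\|\ge c\qquad\text{for all }1\le k\le h^{-\gamma}.
$$

*Proof.* Take
$$
\gamma:=\frac1{3p+4},\qquad K:=\lfloor h^{-\gamma}\rfloor+1,\qquad x_0:=\frac14,\qquad a:=\frac1{12R},\qquad\xi:=\frac{\Phi_0}{16}.
$$
Let $\tilde w(z):=\xi(\chi w_K)((z-x_0)/a)$. Its trace $w$ is an admissible gap. Since $\sigma^3\ge ch^{1-\gamma}$, condition (4.4) holds for small $h$. Proposition 6 gives the lower bound.

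For the upper bound, $\|\nabla e^0\|\le\|\nabla\Phi\|$. By Properties 1 and 5, the interpolant $w_h:=I_h\tilde w$ satisfies
$$
\|\nabla w_h\|\le C(1+h\sigma^{-3})\le C.
$$
Let $\Pi$ be the energy-orthogonal projection onto the functions of $V_h$ vanishing on $\mathcal A_1$. By (4.3), $e^1=\Pi e^0+(w_h-\Pi w_h)$. Hence $\|\nabla e^1\|\le C$. ∎

The obstacle in Theorem 7 depends on $h$. The next result removes this dependence.

**Theorem 8 (Slow convergence for a fixed obstacle).** There is an absolute constant $s>0$ with the following property. Let $r\ge0$ be an integer, and let $(\tau_k)_{k\ge1}$ be a positive nonincreasing sequence such that $\tau_k=O(k^{-s(r+1)})$. Then there is an obstacle $\psi\in C_c^r(\Gamma_C)$, independent of the mesh, such that
$$
\|\nabla(u_h-u_h^k)\|\ge c\,\tau_k\qquad\text{for all }k\ge1\text{ and all }h\le c\,k^{-s}.\tag{4.8}
$$
Here $c$ may also depend on $(\tau_k)$. If $\tau_k$ decays faster than every power of $k$, then $\psi\in C_c^\infty(\Gamma_C)$.

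*Proof.* Set $s:=3p+5$, and fix $j_0\ge1$ with $2^{j_0}\ge K_0$. For $j\ge j_0$, let
$$
K_j:=2^j,\qquad x_j:=3\cdot2^{-j-2},\qquad a_j:=\frac{2^{-j-2}}{3R},\qquad\xi_j:=\xi_*\,2^{j/2}\,\tau_{2^{j-1}}.
$$
The sequence $2^{j/2}\tau_{2^{j-1}}$ is bounded, so we can choose $\xi_*>0$ such that $\xi_j\le\Phi_0/16$ for all $j$. Define
$$
w(x):=\sum_{j\ge j_0}\xi_j\,(\chi w_{K_j})\Big(\frac{x-x_j}{a_j}\Big).
$$

The $j$-th term is supported in $(2^{-j-1},2^{-j})$, so the supports are disjoint. By Property 5, its $C^r$-norm is at most
$$
C_r\,\xi_j\,2^{j(p+2)(r+1)},
$$
which tends to zero. The series therefore converges in $C^r$, and $w$ is an admissible gap. The construction does not involve $r$, which proves the assertion about $C^\infty$ regularity.

Given $k\ge1$, let $j\ge j_0$ be the smallest index with $k<2^j$. Then $2^j\le Ck$ and $\tau_{2^{j-1}}\ge c\tau_k$. For the $j$-th term, condition (4.4) has the form
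$$
h|\log h|\le c\,2^{-j(3p+4)}.
$$
It follows from $h\le ck^{-s}$ after decreasing $c$. Proposition 6 then bounds the error from below by $\frac12\xi_j\sqrt{a_j}\ge c\tau_k$. ∎

**Corollary 9 (Iteration counts for fixed data).**

1. There is a $C^\infty$ obstacle for which no estimate $\|\nabla(u_h-u_h^k)\|\le Mq^k$ holds with $M$ and $q<1$ independent of $h$. For this obstacle and all small $h$, reaching accuracy $h$ requires at least $\exp(\frac12\sqrt{|\log h|})$ iterations, and termination requires at least $ch^{-1/s}$ iterations.
2. For every integer $r\ge0$, there is a $C^r$ obstacle for which, for all small $h$, reaching accuracy $h$ requires at least $c_r\,h^{-1/(s(r+1))}$ iterations.

*Proof.* Apply (4.8) with $\tau_k=\exp(-\log^2k)$ and with $\tau_k=k^{-s(r+1)}$, respectively. ∎

**Remark 10 (Scope of the lower bounds).** For fixed $k$, estimate (4.8) persists as $h\to0$. The slow convergence is therefore not caused by an unresolved obstacle.

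The obstacles are nevertheless degenerate, since ever smaller features accumulate at a point. Our results do not contradict the computations of [6], and they do not exclude linear convergence under a nondegeneracy assumption. The exponent $\gamma$ is very small and has not been optimized. The proof uses the maximum principle and does not cover the Lamé system.

## 5. Optimal upper bound for symmetric M-matrices

In this section, $A$ is any symmetric positive definite matrix with nonpositive off-diagonal entries. The nonempty set $\mathcal C\subset\mathcal N$ and the data $b$, $\psi$, $\mathcal A_0$ are arbitrary. We omit the subscript $h$, denote the Euclidean product by $(\cdot,\cdot)$, and set $\|v\|_A^2:=(Av,v)$. Let
$$
\beta:=\min\Big\{\|v\|_A^2:\ \sum_{i\in\mathcal C}A_{ii}v_i^2=1\Big\}\in(0,1].
$$

We first recall the monotonicity argument of [4]. By (2.3), $u^{k+1}-u^k\ge0$ on $\mathcal A_{k+1}$, and $A(u^{k+1}-u^k)=-\lambda^k\ge0$ elsewhere. The maximum principle gives $u^{k+1}\ge u^k$, and (2.3) then gives $u^{k+1}\ge\psi$ on $\mathcal C$. Thus all iterates with $k\ge1$ are feasible. From any feasible iterate onwards, the active sets decrease, and the method reaches $u$ in finitely many steps.

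**Theorem 11 (Chebyshev bound).** Suppose that $\beta<1$, and let $T_n$ be the Chebyshev polynomial of degree $n$. If $u^m\ge\psi$ on $\mathcal C$, which always holds for $m\ge1$, then
$$
\|u-u^{m+n}\|_A\le\frac{\|u-u^m\|_A}{T_n\big(1/(1-\beta)\big)}\le2\big(1+\sqrt{2\beta}\big)^{-n}\|u-u^m\|_A.\tag{5.1}
$$
For every $\beta\in(0,1)$ and $n\ge1$, the constant in the first inequality is optimal.

*Proof.* Renumber the iterates so that $m=0$. Let $L$ be the first index with $u^L=u$. We may assume $L>n\ge1$.

*1) Increments and released forces.* Set $d^k:=u^{k+1}-u^k\ge0$ and $\mathcal R_k:=\mathcal A_k\setminus\mathcal A_{k+1}$. Let $f_k\ge0$ equal $-\lambda^k$ on $\mathcal R_k$ and zero elsewhere. Then $d^k=0$ on $\mathcal A_{k+1}$, and $Ad^k=f_k$ outside $\mathcal A_{k+1}$.

For $k<L$, the vector $f_k$ is nonzero, since otherwise $u^k$ would solve (2.1). Hence $\eta_k:=\|d^k\|_A^2>0$.

For $j<k$, the vector $d^j$ vanishes on $\mathcal A_k$, while $Ad^k$ vanishes outside $\mathcal A_k$. The increments are therefore $A$-orthogonal, and
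$$
\|u-u^k\|_A^2=\sum_{j=k}^{L-1}\eta_j.
$$

On $\mathcal A_{k+1}$, the sign condition gives $Ad^k\le0$, and $Ad^k=\lambda^{k+1}-\lambda^k\le\lambda^{k+1}$. It follows that
$$
Ad^k\le f_k-f_{k+1}\qquad\text{componentwise on }\mathcal N.\tag{5.2}
$$

*2) Two consequences of (5.2).* Testing (5.2) with $d^j\ge0$ for $j>k$ gives $(f_k,d^j)\ge(f_{k+1},d^j)$. Since $(f_j,d^j)=\eta_j$, we obtain
$$
(f_k,d^j)\ge\eta_j\qquad(j\ge k).\tag{5.3}
$$

Next, for $k<L$, define $y_i:=(f_k)_i/A_{ii}$ and $M_k:=(f_k,y)>0$. The vector $y$ is nonnegative and supported in $\mathcal R_k$. Thus $\|y\|_A^2\le M_k$ and $(Ad^k,y)=M_k$. If $k\ge1$, then also $(Ad^{k-1},y)\le-M_k$ by (5.2). Bessel's inequality yields $M_k\ge M_k^2m_k$, that is,
$$
\frac1{M_k}\ge m_k:=\frac1{\eta_k}+\frac1{\eta_{k-1}},\tag{5.4}
$$
where the last term is omitted for $k=0$.

*3) A scalar Poincaré inequality.* For $x=(x_0,\dots,x_{L-1})$ and $x_L:=0$, set
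$$
Q(x):=\sum_{k<L}\frac{(x_k-x_{k+1})^2}{\eta_k},\qquad
v:=\sum_{j<L}\frac{|x_j-x_{j+1}|}{\eta_j}\,d^j.
$$
Then $\|v\|_A^2=Q(x)$, and $(f_k,v)\ge|x_k|$ by (5.3). The Cauchy–Schwarz inequality and (5.4) give
$$
m_kx_k^2\le\sum_{i\in\mathcal R_k}A_{ii}v_i^2.
$$
The sets $\mathcal R_k$ are disjoint subsets of $\mathcal C$. Summing over $k$, we get $\beta\sum_km_kx_k^2\le Q(x)$.

For $x'_k:=(-1)^kx_k$, we have $Q(x)+Q(x')=2\sum_km_kx_k^2$. Consequently,
$$
\beta\sum_km_kx_k^2\le Q(x)\le(2-\beta)\sum_km_kx_k^2.\tag{5.5}
$$

*4) Polynomial approximation.* We conclude with the classical polynomial argument for band matrices [2]. Let $B$ be the tridiagonal matrix of $Q$, and let $J:=\operatorname{diag}(m_k)^{-1}B$. The matrix $J$ is self-adjoint with respect to $Q$, and its spectrum lies in $[\beta,2-\beta]$ by (5.5).

The vector $x^*_k:=\|u-u^k\|_A^2$ satisfies $Bx^*=(1,0,\dots,0)^\top$ and $Q(x^*)=x_0^*$. Consider the polynomial
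$$
P(t):=\frac{T_n\big((1-t)/(1-\beta)\big)}{T_n\big(1/(1-\beta)\big)}.
$$
Since $P(0)=1$ and $J$ is tridiagonal, $P(J)x^*$ agrees with $x^*$ at all indices $k\ge n$. Therefore
$$
x_n^*=\sum_{k\ge n}\eta_k\le Q\big(P(J)x^*\big)\le\frac{x_0^*}{T_n(1/(1-\beta))^2}.
$$
This is the first inequality in (5.1). For the second, define $\vartheta>0$ by $\cosh\vartheta=1/(1-\beta)$. Then $T_n(1/(1-\beta))=\cosh(n\vartheta)$ and $e^\vartheta\ge1+\sqrt{2\beta}$.

*5) Optimality.* Let $\mathcal N=\mathcal C=\{0,\dots,n\}$. Take $A$ tridiagonal, with diagonal $(\frac12,1,\dots,1,\frac12)$ and off-diagonal entries $-(1-\beta)/2$. Its constant is $\beta$, attained by constant vectors.

Choose $\psi=0$, $\mathcal A_0=\mathcal C$, and $b=(1,-\epsilon,\dots,-\epsilon)^\top$. For small $\epsilon>0$, one node is released per step, $\mathcal A_k=\{k,\dots,n\}$, and $u=A^{-1}b$.

As $\epsilon\to0$, the limits of $u_i$ and $u_i^n$ are proportional to $\cosh((n-i)\vartheta)$ and $\sinh((n-i)\vartheta)$, respectively. The equation at node $0$ gives
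$$
\|u\|_A^2\to\frac{2\coth(n\vartheta)}{(1-\beta)\sinh\vartheta},\qquad
\|u^n\|_A^2\to\frac{2\tanh(n\vartheta)}{(1-\beta)\sinh\vartheta}.
$$
By orthogonality, $\|u-u^n\|_A^2/\|u-u^0\|_A^2$ tends to $1-\tanh^2(n\vartheta)=\cosh^{-2}(n\vartheta)$. ∎

**Corollary 12 (Worst-case iteration count).** Consider the Signorini problem of Section 2 under Assumption 1. For all data, all initial active sets, and $\epsilon\in(0,1)$, the error of $u_h^1$ is reduced by the factor $\epsilon$ within $Ch^{-1/2}\log(2/\epsilon)$ further iterations.

For every sufficiently small fixed $\epsilon$ and all small $h$, the worst-case number of iterations needed for this reduction lies between $h^{-\gamma}$ and $C_\epsilon h^{-1/2}$.

*Proof.* For $v\in V_h$, quasi-uniformity and the trace inequality give
$$
\sum_{i\in\mathcal C}A_{ii}v_i^2\le Ch^{-1}\|v\|_{L^2(\Gamma_C)}^2\le Ch^{-1}\|\nabla v\|^2.
$$
Thus $\beta\ge ch$. The proof of (5.1) remains valid with $\beta$ replaced by any smaller positive number, which gives the upper bound. The lower bound is Theorem 7. ∎

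The worst-case growth is thus polynomial in $1/h$. Its exact exponent, which lies in $[\gamma,\frac12]$, is not determined here.
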